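\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Monotonicity of the first eigenvalue]{On the inradius threshold
for the monotonicity in $p$ of the first eigenvalue
of the $p$-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bocea and Mih\u{a}ilescu proved that the first Dirichlet eigenvalue of
the $p$-Laplace operator increases with $p$ on every convex domain of
$\R^N$ whose inradius lies below a threshold $M_N\in[1/e,1]$.
We show that $M_N<1$ for all $N\geq 2$ and that $M_N$ depends on $N$.
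We also find the asymptotic expansion of the corresponding threshold
for large exponents, with and without convexity.
\end{abstract}
\maketitle

%--------------------------------------------------------------------

\section{Introduction}
Given a bounded open set $\Omega\subseteq\R^N$ and an exponent
$1<p<\infty$, consider the first Dirichlet eigenvalue of the
$p$-Laplace operator,
\begin{equation}
\label{eq:lambda}
\lambda_p(\Omega)=\min\left\{\int_\Omega|\nabla u|^p\,dx:\,\,
u\in W^{1,p}_0(\Omega)\,,\,\,\int_\Omega|u|^p\,dx=1\right\}\,.
\end{equation}
Suitable normalizations of this number are monotone in $p$.
Lindqvist~\cite{lindqvist1993} showed that $p\,\lambda_p(\Omega)^{1/p}$
increases. For convex $\Omega$ and $N\geq2$, Della
Pietra~\cite{dellapietra2026} has recently shown that
$\lambda_p(\Omega)^{1/p}/\pi_p$ decreases, where $\pi_p^p$ is the first
eigenvalue of the unit interval.
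The eigenvalues themselves scale with different powers, so their order
is affected by the size of $\Omega$. The relevant length is the
inradius $R(\Omega)$, because
\[
\lim_{p\to\infty}\lambda_p(\Omega)^{1/p}=\frac{1}{R(\Omega)}
\]
by~\cite{jlm1999}. In particular, $p\mapsto\lambda_p(\Omega)$ can be
increasing only if $R(\Omega)\leq 1$.
For intervals this condition is also sufficient~\cite{ktt2017}.
Examples of nonmonotone behavior with $N\geq2$ and $R(\Omega)>1$ can be
found in~\cite[Appendix~B]{bobkov_tanaka2015}.
\par
For $N\geq 2$, Bocea and Mih\u{a}ilescu~\cite{bocea_mihailescu2021}
proved the existence of a constant
\[
\frac1e\leq M_N\leq 1
\]
such that $\lambda_p(\Omega)$ increases with $p$ on every smooth convex
domain with $R(\Omega)\leq M_N$, whereas each $r>M_N$ is the inradius
of a smooth convex domain on which it is not monotone.
An anisotropic version and an application to a variational
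characterization of the principal frequency are given
in~\cite{bms2022}, and the subject is surveyed in~\cite{msd2023}.
This result leaves two problems open: whether $M_N=1$, as happens for
intervals, and whether $M_N$ depends on $N$.
We are not aware of any improvement of the bounds $1/e$ and $1$.
\par
Here we solve both problems. In Corollary~\ref{cor:less} we show that
$M_N<1$ for every $N\geq 2$, by means of a ball from which two small
caps have been removed.
The failure of monotonicity is in fact typical: by
Theorem~\ref{thm:generic}, on a generic convex set with inradius $1$
the eigenvalue drops infinitely many times, by arbitrarily large
factors.
Concerning the dimension, Theorem~\ref{thm:dim} states that $(M_N)$ is
nonincreasing and that
\[
\frac1e<\lim_{N\to\infty}M_N\leq\frac{\pi}{2e}<\frac34\leq M_2<1\,.
\]
\par
We do not compute the exact value of $M_N$. We do obtain a sharp result
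for the threshold $M_N(p)$ which guarantees monotonicity for exponents
larger than $p$. Theorem~\ref{thm:sharp} gives
\[
M_N(p)=1-\frac{N-1}{2}\,\frac{\log p}{p}+\frac{\log\log p}{p}
+O\left(\frac1p\right)\qquad\text{as $p\to\infty$}\,,
\]
and the same expansion holds if convex sets are replaced by arbitrary
bounded open sets.
All our lower bounds come from an estimate of the left derivative of
$\log\lambda_p(\Omega)$ in terms of the entropies of $u^p$ and
$|\nabla u|^p$, where $u$ is a first eigenfunction.

%--------------------------------------------------------------------

\section{The derivative with respect to the exponent}
\label{sect:der}
In what follows $N\geq2$, the set $\Omega\subseteq\R^N$ is nonempty,
bounded and open, and $B_r$ is the open ball of radius $r$ centered at
the origin. Functions in $W^{1,p}_0(\Omega)$ are extended by zero, and
integrals with no indication of the domain are taken over $\R^N$.
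The letter $C$ stands for positive constants depending only on $N$,
which may change from line to line.
\par
The eigenvalue is nonincreasing with respect to inclusion and satisfies
$\lambda_p(t\Omega)=t^{-p}\lambda_p(\Omega)$.
We need two further known facts. The first is the continuity from the
right,
\begin{equation}
\label{eq:right}
\lim_{s\to p^+}\lambda_s(\Omega)=\lambda_p(\Omega)\,,
\end{equation}
which requires neither regularity nor connectedness of $\Omega$
(see \cite[Theorem~3.5]{lindqvist1993}
and~\cite[Theorem~5.1]{degiovanni_marzocchi2015}).
The second is the Hersch--Protter inequality
(see~\cite{brasco2018, kajikiya2015}): if $\Omega$ is convex, then
\begin{equation}
\label{eq:hp}
R(\Omega)^p\,\lambda_p(\Omega)\geq
(p-1)\left(\frac{\pi/p}{\sin(\pi/p)}\right)^p
\geq (p-1)\,e^{\pi^2/(6p)}\,.
\end{equation}
In the last step we used $\log(t/\sin t)\geq t^2/6$ for $0<t<\pi$.
\begin{defn}
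For $p\geq1$, let $M_N(p)$ be the supremum of the numbers $r\geq0$ such
that $s\mapsto\lambda_s(\Omega)$ is nondecreasing on $(p,\infty)$ for
every convex $\Omega\subseteq\R^N$ with $R(\Omega)\leq r$.
Let $\underline{M}_N(p)$ be defined in the same way, without the
convexity requirement. Finally, let $M_N=M_N(1)$.
\end{defn}
Of course $\underline{M}_N(p)\leq M_N(p)$ and $M_N\leq M_N(p)$.
\begin{rem}
\label{rem:smooth}
If $\Omega$ is convex, $0\in\Omega$ and $0<t<1$, there is a smooth
convex domain between $t\Omega$ and $\Omega$.
Hence $M_N(p)$ does not change if only smooth convex domains are
admitted, and $M_N$ is the constant of~\cite{bocea_mihailescu2021}.
Below the threshold the monotonicity is strict, as one sees by writing
$\lambda_s(\Omega)=t^s\lambda_s(t\Omega)$ with $t>1$ close to $1$.
\end{rem}
Applying the definition to the dilates of $\Omega$ and
using~\eqref{eq:right}, we get
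\begin{equation}
\label{eq:test}
M_N(p)^{s-p}\leq\frac{\lambda_s(\Omega)}{\lambda_p(\Omega)}
\qquad\text{if $1<p<s$, $\Omega$ is convex and $R(\Omega)\leq1$}\,.
\end{equation}
This will be the source of the upper bounds.
\par
For the lower bounds, write $\lambda=\lambda_p(\Omega)$ and fix a
nonnegative minimizer $u$ in~\eqref{eq:lambda}.
It is bounded and satisfies
\begin{equation}
\label{eq:el}
\int|\nabla u|^{p-2}\nabla u\cdot\nabla v\,dx=\lambda\int u^{p-1}v\,dx
\qquad\forall v\in W^{1,p}_0(\Omega)\,.
\end{equation}
If $\Omega$ is connected, then $u$ is unique and positive in $\Omega$
(see~\cite{lindqvist1990}). Otherwise, our estimates hold for every
choice of $u$. Put
\[
\mu=u^p\,,\qquad \nu=\frac{|\nabla u|^p}{\lambda}\,,\qquad
\theta=\frac{|\nabla u|}{u}\,,
\]
with $\theta=0$ where $u=0$. Then $\mu$ and $\nu$ are probability
densities, which we identify with the associated measures, and
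$\lambda\nu=\theta^p\mu$ a.e. We define
\[
D_p(\Omega)=\frac1p\left(\log\lambda+\int\nu\log\nu\,dx
-\int\mu\log\mu\,dx\right)\in(-\infty,+\infty]\,.
\]
Equivalently,
\begin{equation}
\label{eq:D}
D_p(\Omega)=\int\nu\log|\nabla u|\,dx-\int\mu\log u\,dx\,.
\end{equation}
Rescaling $u$, we find
\begin{equation}
\label{eq:scale}
D_p(t\Omega)=D_p(\Omega)-\log t\,.
\end{equation}
\begin{prop}
\label{prop:crit}
Let $p\geq1$. If $D_q(\Omega)>0$ for every $q>p$, then
$s\mapsto\lambda_s(\Omega)$ is nondecreasing on $(p,\infty)$.
\end{prop}
\begin{proof}
Let $q>p$ and let $u$ be the minimizer chosen for the exponent $q$.
For $1<s\leq q$ we have $u\in W^{1,s}_0(\Omega)$, so that
\[
\log\lambda_s(\Omega)\leq
\log\int|\nabla u|^s\,dx-\log\int u^s\,dx\,,
\]
with equality for $s=q$. For every $a\geq0$, the quotient
$(a^q-a^s)/(q-s)$ increases to $a^q\log a$ as $s\to q^-$.
By monotone convergence and~\eqref{eq:D}, the right hand side has left
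derivative $D_q(\Omega)>0$ at $s=q$. Thus
$\lambda_s(\Omega)<\lambda_q(\Omega)$ for all $s<q$ close to $q$.
\par
Now take $p<s_1<s_2$ and let $q$ be the infimum of the
$s\in[s_1,s_2]$ with $\lambda_s(\Omega)\leq\lambda_{s_2}(\Omega)$.
By~\eqref{eq:right} we have
$\lambda_q(\Omega)\leq\lambda_{s_2}(\Omega)$, and the first part of the
proof rules out $q>s_1$.
\end{proof}
\begin{prop}
\label{prop:id}
The densities $\mu$ and $\nu$ are related as follows:
\begin{itemize}
\item[$(a)$]
for every $1$-Lipschitz function $\varphi:\R^N\to\R$,
\[
\left|\int(\mu-\nu)\varphi\,dx\right|\leq\lambda^{-1/p}\,;
\]
\item[$(b)$]
$\displaystyle\int\nu\log u\,dx=\int\mu\log u\,dx-1$;
\item[$(c)$]
$\displaystyle D_p(\Omega)=\int\nu\log\theta\,dx-1$.
\end{itemize}
\end{prop}
\begin{proof}
The choice $v=u\varphi$ in~\eqref{eq:el} and H\"older's inequality give
\[
\lambda\left|\int(\mu-\nu)\varphi\,dx\right|
\leq\int u\,|\nabla u|^{p-1}\,dx\leq\lambda^{1-1/p}\,,
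\]
which is $(a)$. The choice $v=u\log(u+\varepsilon)$ gives
\[
\int\nu\log(u+\varepsilon)\,dx+\int\nu\,\frac{u}{u+\varepsilon}\,dx
=\int\mu\log(u+\varepsilon)\,dx\,.
\]
Since $\nu=0$ a.e. on $\{u=0\}$, we obtain $(b)$ by monotone
convergence as $\varepsilon\to0^+$.
Finally, $(c)$ is a consequence of $(b)$ and~\eqref{eq:D}.
\end{proof}
We will also use Gibbs' inequality
$\int f\log f\,dx\geq\int f\log g\,dx$ for probability densities
$f$ and $g$.

%--------------------------------------------------------------------

\section{Some counterexamples}
\label{sect:counter}
For $p\geq 2N$ we put
\[
\gamma=\frac{p-N}{p-1}\,,\qquad U_p(x)=(1-|x|^\gamma)^+\,,\qquad
Q_p=\frac{\int|\nabla U_p|^p\,dx}{\int U_p^p\,dx}\,.
\]
The function $U_p$ is the classical extremal for the embedding of
$W^{1,p}_0(B_1)$ into $L^\infty(B_1)$.
Since $1-t\geq4^{-t}$ for $0\leq t\leq1/2$, we have
\begin{equation}
\label{eq:gamma}
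\gamma^{p-1}\geq4^{1-N}\,.
\end{equation}
The next lemma is a computation, carried out in the Appendix.
\begin{lem}
\label{lem:ball}
We have $\int|\nabla U_p|^p\,dx\geq1/C$. Moreover, as $p\to\infty$,
both $Q_p$ and $\lambda_p(B_1)$ are of the form
\[
\frac{e^{1-N}}{(N-1)!}\,p^N
\left(1+O\left(\frac{\log p}{p}\right)\right)\,.
\]
\end{lem}
If $\varrho>1$, the eigenvalue of $B_\varrho$ therefore behaves like
$p^N\varrho^{-p}$, which decreases for $p>N/\log\varrho$.
A few flat cuts reduce the inradius to $1$. We now show that, for
$\varrho$ close to~$1$, they affect the eigenvalue only at much larger
exponents.
\begin{prop}
\label{prop:cut}
Let $\xi_1,\dots,\xi_m$ be unit vectors, with $m\leq N+1$, and let
\begin{equation}
\label{eq:P}
P=\left\{x\in\R^N:\,\,\xi_i\cdot x<1\text{ for }i=1,\dots,m\right\}\,.
\end{equation}
If $1\leq\varrho\leq2$ and $p\geq2N$, then
\[
\lambda_p(B_\varrho\cap P)\leq
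\varrho^N\,Q_p\left(\varrho^{-p}+C\,p^{-\frac{N-1}{2}}\right)\,.
\]
\end{prop}
\begin{proof}
Let $q_i(x)=(|x|+\xi_i\cdot x)/2$ and
\[
v(x)=\min\left\{U_p(x/\varrho),\,(1-q_1(x))^+,\dots,
(1-q_m(x))^+\right\}\,.
\]
The function $v$ is continuous and belongs to $W^{1,p}(\R^N)$.
Since $q_i(x)\geq\xi_i\cdot x$, it vanishes outside $B_\varrho\cap P$,
so $v\in W^{1,p}_0(B_\varrho\cap P)$.
Since $q_i(x)\leq|x|\leq|x|^\gamma$ in $B_1$, we have $v\geq U_p$.
\par
If $\alpha\in[0,\pi]$ is the angle between $x$ and $\xi_i$, then
$|\nabla q_i(x)|=\cos(\alpha/2)\leq e^{-\alpha^2/8}$. Hence
\[
\int_{B_\varrho}|\nabla q_i|^p\,dx\leq
C\varrho^N\int_0^\pi e^{-p\alpha^2/8}\,\alpha^{N-2}\,d\alpha
\leq C\varrho^N p^{-\frac{N-1}{2}}\,.
\]
At almost every point, $\nabla v$ is the gradient of one of the
functions in the minimum. Therefore
\[
\int|\nabla v|^p\,dx\leq\varrho^{N-p}\int|\nabla U_p|^p\,dx
+C\varrho^N p^{-\frac{N-1}{2}}\,.
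\]
To conclude, divide by $\int v^p\,dx\geq\int U_p^p\,dx$ and recall that
$\int|\nabla U_p|^p\,dx\geq1/C$.
\end{proof}
\begin{thm}
\label{thm:upper}
For every sufficiently large $p$,
\[
M_N(p)^p\leq C\,p^{-\frac{N-1}{2}}\log p\,.
\]
\end{thm}
\begin{proof}
Define $\varrho$, $s$ and $\Omega$ by
\[
\varrho^p=\frac{p^{\frac{N-1}{2}}}{\log p}\,,\qquad
s=p+\frac{p}{\log p}\,,\qquad
\Omega=\left\{x\in B_\varrho:\,\,|x_N|<1\right\}\,.
\]
For large $p$ we have $1<\varrho\leq1+C(\log p)/p\leq2$ and
$R(\Omega)=1$. Furthermore
$\varrho^{s-p}=(\varrho^p)^{1/\log p}\leq e^{(N-1)/2}$, so that
\[
\varrho^s\,s^{-\frac{N-1}{2}}\leq\frac{C}{\log p}\,.
\]
We estimate $\lambda_s(\Omega)$ by Proposition~\ref{prop:cut} and use
$\lambda_p(\Omega)\geq\varrho^{-p}\lambda_p(B_1)$.
Since $s/p=1+1/\log p$, Lemma~\ref{lem:ball} yields
\[
\frac{\lambda_s(\Omega)}{\lambda_p(\Omega)}\leq
\varrho^{p-s}\,\frac{\varrho^N Q_s}{\lambda_p(B_1)}
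\left(1+\frac{C}{\log p}\right)
\leq\varrho^{p-s}\,e^{C/\log p}\,.
\]
By~\eqref{eq:test} we get
$(\varrho\,M_N(p))^{p/\log p}\leq e^{C/\log p}$, that is,
$M_N(p)^p\leq e^C\varrho^{-p}$.
\end{proof}
\begin{cor}
\label{cor:less}
For every $N\geq2$ we have $M_N<1$. More precisely, there is a smooth
convex domain $\Omega\subseteq\R^N$ with $R(\Omega)<1$ such that
$p\mapsto\lambda_p(\Omega)$ is not monotone.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:upper}, $M_N\leq M_N(p)<1$ for large $p$.
By Remark~\ref{rem:smooth}, the eigenvalue fails to be nondecreasing on
some smooth convex domain with inradius less than $1$.
On that domain it tends to $+\infty$ as $p\to\infty$, by~\eqref{eq:hp}.
\end{proof}
Let $\mathcal{K}$ be the family of bounded convex open subsets of
$\R^N$ with inradius $1$, endowed with the Hausdorff distance between
the closures. It is a complete metric space.
If $\Omega_k\to\Omega$ in $\mathcal{K}$, $0\in\Omega$ and $0<t<1$, then
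eventually $t\Omega\subseteq\Omega_k\subseteq t^{-1}\Omega$.
Hence each $\lambda_p$ is continuous on $\mathcal{K}$.
\begin{thm}
\label{thm:generic}
For every $\Omega$ in a dense $G_\delta$ subset of $\mathcal{K}$, there
are exponents $p_k<s_k$ such that
\[
\lim_{k\to\infty}p_k=+\infty\,,\qquad
\lim_{k\to\infty}
\frac{\lambda_{s_k}(\Omega)}{\lambda_{p_k}(\Omega)}=0\,.
\]
For these sets, $p\mapsto\lambda_p(\Omega)$ is not monotone on any
half-line.
\end{thm}
\begin{proof}
The last assertion follows from the first one and~\eqref{eq:hp}.
For every integer $k\geq1$, the set
\[
\mathcal{G}_k=\left\{\Omega\in\mathcal{K}:\,\,
k\,\lambda_s(\Omega)<\lambda_p(\Omega)\text{ for some }s>p>k\right\}
\]
is open. By Baire's theorem, it is enough to show that it is dense.
\par
Let $K\in\mathcal{K}$. After a translation,
$B_1\subseteq K\subseteq B_L$ for some $L$.
The origin lies in the convex hull of $\partial K\cap\partial B_1$,
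for otherwise a small translate of $\overline{B_1}$ would be contained
in $K$. By Carath\'eodory's theorem, it lies in the convex hull of some
$\xi_1,\dots,\xi_m\in\partial K\cap\partial B_1$ with $m\leq N+1$. Thus
\begin{equation}
\label{eq:span}
\max_i\,\xi_i\cdot x\geq0\qquad\forall x\in\R^N\,.
\end{equation}
The set $P$ in~\eqref{eq:P} contains $K$ and, by~\eqref{eq:span}, has
inradius $1$. For $0<\delta<1$, put
\begin{align*}
\Sigma&=\left\{\xi\in\partial B_1:\,\,
\min_i|\xi-\xi_i|\leq\delta\right\}\,,\\
K_\delta&=\left\{x\in K:\,\,\xi\cdot x<1
\text{ for every }\xi\in\Sigma\right\}\,.
\end{align*}
Since $K_\delta$ contains $B_1$ and $(1+\delta L)^{-1}K$, we have
$K_\delta\in\mathcal{K}$ and $K_\delta\to K$ as $\delta\to0$.
So it suffices to approximate $K_\delta$, for fixed $\delta$, by
elements of $\mathcal{G}_k$.
\par
We claim that there is $c=c(N,\delta)>0$ such that
\begin{equation}
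\label{eq:round}
\lambda_p(K_\delta)\geq c\,p^N\qquad\forall p\geq2N\,.
\end{equation}
By~\eqref{eq:span}, every closed hemisphere contains the center of one
of the caps forming~$\Sigma$. Hence there is $c_0=c_0(N,\delta)>0$ such
that, for every $x$, the set
\[
\Sigma_x=\left\{\xi\in\Sigma:\,\,\xi\cdot x\geq c_0|x|\right\}
\]
has surface measure at least $c_0$.
Let $v\in C^\infty_c(K_\delta)$, $x\in K_\delta$, $\xi\in\Sigma_x$ and
$\ell=1-\xi\cdot x$. Then $0<\ell\leq e^{-c_0|x|}$ and
$v(x+\ell\xi)=0$. As $\gamma-1=-(N-1)/(p-1)$, H\"older's inequality
gives
\[
|v(x)|^p\leq\gamma^{1-p}\,\ell^{p-N}
\int_0^\infty|\nabla v(x+r\xi)|^p\,r^{N-1}\,dr\,.
\]
Integrating over $\xi\in\Sigma_x$ and using~\eqref{eq:gamma}, we find
\[
c_0\,|v(x)|^p\leq4^{N-1}e^{-c_0p|x|/2}\int|\nabla v|^p\,dy\,.
\]
A further integration in $x$ proves~\eqref{eq:round}.
\par
For small $a>0$, let $\Omega_a=(e^aK_\delta)\cap P$.
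Then $\Omega_a\in\mathcal{K}$,
$B_{e^a}\cap P\subseteq\Omega_a\subseteq e^aK_\delta$, and
$\Omega_a\to K_\delta$ as $a\to0$.
Fix $T>1$ and take $p=1/a$, $s=T/a$.
From~\eqref{eq:round}, Proposition~\ref{prop:cut} and
Lemma~\ref{lem:ball} we obtain
\[
\lambda_p(\Omega_a)\geq\frac{c}{e}\,a^{-N}\,,\qquad
\lambda_s(\Omega_a)\leq C\,T^Na^{-N}
\left(e^{-T}+(a/T)^{\frac{N-1}{2}}\right)\,.
\]
If $T$ is so large that $k\,C\,T^Ne^{-T}<c/e$, then
$\Omega_a\in\mathcal{G}_k$ for all small $a$.
\end{proof}

%--------------------------------------------------------------------

\section{Behavior of the threshold for large exponents}
\label{sect:large}
In this section we show that the truncated balls of
Theorem~\ref{thm:upper} are asymptotically the worst case, even among
nonconvex sets. We need a form of Morrey's inequality which keeps track
of the dependence on $p$ and of the region where the gradient is used.
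Its proof is the usual averaging over a pencil of paths and is given in
the Appendix.
\begin{lem}
\label{lem:morrey}
Let $p\geq2N$ and $R(\Omega)\leq1$. For every $x\in\Omega$ there is an
open set $E_x\subseteq x+B_1$, of measure at most
$C\,p^{-\frac{N-1}{2}}$, such that the continuous representative of
each $v\in W^{1,p}_0(\Omega)$ satisfies
\[
|v(x)|^p\leq C\,p^{\frac{N-1}{2}}\int_{E_x}|\nabla v|^p\,dy\,.
\]
\end{lem}
\begin{prop}
\label{prop:large}
If $p\geq2N$ and $R(\Omega)\leq1$, then
\[
p\,D_p(\Omega)\geq-\frac{N-1}{2}\,\log p+\log\log p-C\,.
\]
\end{prop}
\begin{proof}
Let $J$ be the probability density on $\R^N$ proportional to
$e^{-|x|}$. Since $J(y)\leq e^{|x-y|}J(x)$, the function $\log(J*f)$ is
$1$-Lipschitz whenever $f\in L^1(\R^N)\setminus\{0\}$ is nonnegative.
Put
\[
L=p^{\frac{N-1}{4}}\,,\qquad g=J*\nu\,,\qquad
\nu_1=\nu\,\mathbf{1}_{\{\nu>Lg\}}\,,\qquad h=J*\nu_1\,,\qquad
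\eta=\int\nu_1\,dx\,.
\]
Then $\int g\,dx=1$, $\int h\,dx=\eta$ and $0\leq h\leq g$.
\par
Let $x\in\Omega$. On $E_x$ we have $\nu\leq eLg(x)+\nu_1$.
Moreover $E_x$ has measure at most $CL^{-2}$ and
$\int_{E_x}\nu_1\,dy\leq Ch(x)$. So Lemma~\ref{lem:morrey} gives
\begin{equation}
\label{eq:point}
\mu(x)\leq C\lambda L^2\int_{E_x}\nu\,dy
\leq C\lambda\left(Lg(x)+L^2h(x)\right)\,.
\end{equation}
Integrating, we see that $1\leq C\lambda L^2$, and hence
$\lambda^{-1/p}\leq C$.
\par
The function $\varphi=\log(Lg+L^2h)$ is $1$-Lipschitz.
By~\eqref{eq:point} and $(a)$ of Proposition~\ref{prop:id},
\[
\int\mu\log\mu\,dx\leq\log\lambda+\int\mu\varphi\,dx+C
\leq\log\lambda+\int\nu\varphi\,dx+C\,.
\]
Setting $\psi=\varphi-\log g=\log(L+L^2h/g)$, we deduce that
\begin{equation}
\label{eq:split}
p\,D_p(\Omega)\geq\int\nu\log\frac{\nu}{g}\,dx-\int\nu\psi\,dx-C\,.
\end{equation}
\par
The first integrand is at least $\nu\log L$ on $\{\nu>Lg\}$ and at
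least $-g/e$ everywhere. Thus
\[
\int\nu\log\frac{\nu}{g}\,dx\geq\eta\log L-\frac1e\,.
\]
Since $\psi$ is $2$-Lipschitz, we have $\psi\leq J*\psi+C$.
By Jensen's inequality,
\[
\int\nu\psi\,dx\leq\int g\psi\,dx+C\leq\log(L+L^2\eta)+C\,.
\]
Finally, from $0<\log L\leq L$ we get
\[
L+L^2\eta\leq\frac{L^2}{\log L}\,(1+\eta\log L)
\leq\frac{L^2}{\log L}\,e^{\eta\log L}\,.
\]
When these estimates are inserted in~\eqref{eq:split}, the terms
containing $\eta$ cancel. We are left with
$p\,D_p(\Omega)\geq-2\log L+\log\log L-C$, as required.
\end{proof}
\begin{thm}
\label{thm:sharp}
For every sufficiently large $p$,
\[
\frac1C\,p^{-\frac{N-1}{2}}\log p\leq\underline{M}_N(p)^p
\leq M_N(p)^p\leq C\,p^{-\frac{N-1}{2}}\log p\,.
\]
Consequently, as $p\to\infty$, both $\underline{M}_N(p)$ and $M_N(p)$
are equal to
\[
1-\frac{N-1}{2}\,\frac{\log p}{p}+\frac{\log\log p}{p}
+O\left(\frac1p\right)\,.
\]
\end{thm}
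\begin{proof}
In view of Theorem~\ref{thm:upper}, only the first inequality has to be
proved. With the constant of Proposition~\ref{prop:large}, let
\[
f(s)=\frac1s\left(-\frac{N-1}{2}\,\log s+\log\log s-C\right)\,.
\]
If $p$ is large, $f$ is increasing on $[p,\infty)$.
Assume that $R(\Omega)\leq e^{f(p)}$.
By Proposition~\ref{prop:large} and~\eqref{eq:scale},
\[
D_s(\Omega)\geq f(s)-\log R(\Omega)>0\qquad\forall s>p\,.
\]
Proposition~\ref{prop:crit} then shows that
$\underline{M}_N(p)\geq e^{f(p)}$.
\end{proof}
\begin{rem}
For small exponents convexity cannot be dropped:
$\underline{M}_N(p)=0$ if $p<N$.
Indeed, take $p<s_1<s_2<N$ and a ball $B_r$ so large that
$\lambda_{s_2}(B_r)<\lambda_{s_1}(B_r)$.
Removing finitely many points changes neither eigenvalue, and it can
make the inradius as small as we wish.
\end{rem}

%--------------------------------------------------------------------

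\section{Behavior of the threshold with respect to the dimension}
\label{sect:dim}
We begin with three lower bounds for $D_p(\Omega)$ on convex sets.
The first is effective for $p$ close to $1$. Like the standard proofs
of Hardy's inequality on convex sets, it rests on the superharmonicity
of the distance from the boundary.
\begin{prop}
\label{prop:small}
If $\Omega$ is convex and $1<p<\infty$, then
\[
R(\Omega)\,e^{D_p(\Omega)}\geq\frac{p^2}{p^2-p+1}\,e^{\frac1p-1}\,.
\]
\end{prop}
\begin{proof}
Let $F(t)=t^p(\log t-1)$, with $F(0)=0$.
By $(c)$ of Proposition~\ref{prop:id},
\[
\lambda\,D_p(\Omega)=\int_\Omega u^pF(\theta)\,dx\,.
\]
For $z\geq0$, put
\[
\tau(z)=e^{z+1-\frac1p}\,,\qquad a(z)=z\,\tau(z)^{p-1}\,,\qquad
b(z)=\left((p-1)z+\frac1p\right)\tau(z)^p\,.
\]
The derivative $F'$ is nonpositive on $[0,\tau(0)]$ and increasing on
$[\tau(0),\infty)$, and $F'(\tau(z))=p\,a(z)$.
So $t\mapsto F(t)-p\,a(z)t$ attains its minimum at $\tau(z)$, which
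means that
\begin{equation}
\label{eq:tangent}
F(t)\geq p\,a(z)\,t-b(z)\qquad\forall t,z\geq0\,.
\end{equation}
The function
\[
\ell(z)=\int_z^\infty\frac{a'(y)}{b(y)}\,dy
=e^{\frac1p-1}\int_z^\infty\frac{(p-1)y+1}{(p-1)y+1/p}\,e^{-y}\,dy
\]
decreases from $\ell(0)$ to $0$. The last fraction is convex in $y$,
so Jensen's inequality gives
\[
\ell(0)\geq\frac{p^2}{p^2-p+1}\,e^{\frac1p-1}\,.
\]
By~\eqref{eq:scale}, it is then enough to prove that
$D_p(\Omega)\geq0$ when $R(\Omega)<\ell(0)$.
\par
Define a $C^1$ function $\chi:(0,\ell(0)]\to[0,\infty)$ by
$\chi(\ell(z))=a(z)$, so that $\chi'(\ell(z))=-b(z)$. Let
\[
d(x)=\mathrm{dist}(x,\partial\Omega)+\ell(0)-R(\Omega)\,.
\]
In $\Omega$ the function $d$ is concave, satisfies $|\nabla d|=1$ a.e.,
and takes values in a compact subset of $(0,\ell(0)]$.
From~\eqref{eq:tangent} we get
\[
\lambda\,D_p(\Omega)\geq
\int_\Omega\left(p\,\chi(d)\,u^{p-1}|\nabla u|+\chi'(d)\,u^p\right)dx
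\geq\int_\Omega\nabla d\cdot\nabla\left(\chi(d)\,u^p\right)dx\,.
\]
The last integral is nonnegative, because $-\Delta d\geq0$ and
$\chi(d)u^p$ is a nonnegative element of $W^{1,1}_0(\Omega)$.
\end{proof}
The second bound involves the dimension. It uses the concavity of
$\log u$ on convex sets, due to Sakaguchi~\cite{sakaguchi1987}
(see~\cite[Lemma~3.1]{dellapietra2026} for nonsmooth $\Omega$).
\begin{prop}
\label{prop:dim}
If $\Omega$ is convex and $1<p<\infty$, then
\[
p\,D_p(\Omega)\geq\log\lambda_p(\Omega)
-N\log\left(1+\frac pN\right)\,.
\]
\end{prop}
\begin{proof}
For $\beta>0$, let $Z(\beta)=\int u^\beta\,dx$.
It is a known property of log-concave functions (see~\cite{fmw2016})
that $\log(\beta^NZ(\beta))$ is concave in $\beta$. Indeed,
\[
\beta^NZ(\beta)=\int u(x/\beta)^\beta\,dx\,,
\]
the integrand is log-concave in $(x,\beta)$, and by Pr\'ekopa's theorem
marginals of log-concave functions are log-concave.
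\par
Let $I=\int\mu\log u\,dx$. Since $Z(p)=1$ and $Z'(p)=I$, concavity
gives
\[
\log Z(\beta)\leq N\log\frac p\beta
+(\beta-p)\left(I+\frac Np\right)\,.
\]
We apply Gibbs' inequality to $\nu$ and $u^\beta/Z(\beta)$.
By $(b)$ of Proposition~\ref{prop:id},
\[
\int\nu\log\nu\,dx\geq\beta(I-1)-\log Z(\beta)
\geq pI+N-\beta\left(1+\frac Np\right)-N\log\frac p\beta\,.
\]
Since $pI=\int\mu\log\mu\,dx$, the choice $\beta=Np/(N+p)$ completes
the proof.
\end{proof}
The third bound is uniform with respect to all the data.
\begin{prop}
\label{prop:unif}
There is an absolute constant $\varepsilon_0>0$ such that
\[
D_p(\Omega)+\log R(\Omega)\geq-1+\varepsilon_0
\]
for every $N\geq2$, every convex $\Omega\subseteq\R^N$ and every
$1<p<\infty$.
\end{prop}
\begin{proof}
Suppose not. By~\eqref{eq:scale} and $(c)$ of
Proposition~\ref{prop:id}, there is a sequence of triples
$(N,p,\Omega)$ with $\Omega$ convex, $R(\Omega)=1$ and
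$\limsup\int\nu\log\theta\,dx\leq0$.
We omit the index, and all limits are taken along this sequence.
No constant depending on $N$ will appear.
\par
\emph{Step 1: $\theta\to1$ in $\nu$-measure.}
By Proposition~\ref{prop:small}, $\int\nu\log\theta\,dx\geq1/p$.
Hence $p\to\infty$ and $\int\nu\log\theta\,dx\to0$.
We may assume that $p\geq2$, so that $\Lambda:=\lambda^{1/p}\geq1$
by~\eqref{eq:hp}. Since $\theta^p=\lambda\nu/\mu$, Gibbs' inequality
gives $\log\Lambda\leq\int\nu\log\theta\,dx$. Thus $\Lambda\to1$.
Moreover
\[
\int_{\{\theta<1\}}\nu\,|\log\theta|\,dx
=\frac1\lambda\int_{\{\theta<1\}}\mu\,\theta^p|\log\theta|\,dx
\leq\frac1p\,.
\]
Therefore $\int\nu\,|\log\theta|\,dx\to0$.
\par
\emph{Step 2: concentration near a hyperplane.}
Let $m=(\mu+\nu)/2$. The barycenter of $m$ lies in $\Omega$, so it is
within distance $1$ of some supporting hyperplane.
We choose coordinates $x=(x',x_N)$ such that
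\[
\Omega\subseteq\{x_N>0\}\,,\qquad\int x_N\,m\,dx\leq1\,.
\]
Put $S=\Omega\cap\{x_N<2\}$ and
\[
A(x)=\left(\int_0^\infty|\nabla u(x',z)|^p\,dz\right)^{1/p}\,.
\]
Then $\int_SA^p\,dx\leq2\lambda$. For every $t>1$, it follows that
\[
\mu\left(S\cap\{A>tu\}\right)\leq2(\Lambda/t)^p\,,\qquad
\nu\left(S\cap\{A>t|\nabla u|\}\right)\leq2t^{-p}\,.
\]
Together with Step 1, this shows that
\begin{equation}
\label{eq:A}
m\left(S\cap\{A>tu\}\right)\to0\qquad\forall t>1\,.
\end{equation}
By H\"older's inequality, $u\leq A\,x_N^{1-1/p}\leq A\,x_N^{1/2}$ a.e.
on $\Omega\cap\{x_N\leq1\}$. So~\eqref{eq:A} gives
$m(\{x_N<t^{-2}\})\to0$ for every $t>1$.
Since $\int(x_N-1)\,m\,dx\leq0$, we get
\[
\int|x_N-1|\,m\,dx\leq2\int(1-x_N)^+\,m\,dx\to0\,.
\]
Using~\eqref{eq:A} again, we find numbers $\varepsilon\to0$ and
measurable sets $G\subseteq\Omega$ such that $\mu(G)\to1$,
$\nu(G)\to1$ and
\[
|x_N-1|\leq\varepsilon\,,\qquad A\leq(1+\varepsilon)u
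\qquad\text{on $G$}\,.
\]
\par
\emph{Step 3: a test function.}
For a.e. $x\in G$ we have $\int_0^{x_N}\partial_Nu(x',z)\,dz=u(x)$,
and so
\[
\int_0^{x_N}\left|\frac{\nabla u(x',z)}{u(x)}-e_N\right|^2dz
\leq(1+\varepsilon)^2\,x_N^{1-2/p}-2+x_N\,.
\]
The right hand side tends to $0$ uniformly on $G$.
Hence the function
\[
w(x')=\int_0^{1/2}u(x',z)\,dz
\]
satisfies
\begin{equation}
\label{eq:w}
\left\|\frac wu-\frac18\right\|_{L^\infty(G)}\to0\,,\qquad
\left\|\frac{\nabla w}{u}\right\|_{L^\infty(G)}\to0\,.
\end{equation}
The norms of $w$ and $|\nabla w|$ in $L^p(\R^{N-1})$ are at most $1$
and $\Lambda$, respectively. In $\Omega$, put
\[
\zeta(x)=\min\{1,(3-x_N)^+\}\,,\qquad v=\min\{u,\zeta w\}\,.
\]
Since $v\in W^{1,p}(\Omega)$ and $0\leq v\leq u$, we have
$v\in W^{1,p}_0(\Omega)$. Eventually,
\[
\|\nabla v\|_{L^p(\Omega)}\leq\Lambda+3^{1/p}(1+\Lambda)\leq4\,,
\]
and, by~\eqref{eq:w}, $v=w$ and $\nabla v=\nabla w$ a.e. on $G$.
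Now~\eqref{eq:el} reads
\[
\int_\Omega\mu\,\frac vu\,dx=
\frac1\lambda\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla v\,dx\,.
\]
By~\eqref{eq:w}, the lower limit of the left hand side is at least
$1/8$. Let $G'=G\cap\{\theta>1/2\}$, so that $\nu(G')\to1$.
Using H\"older's inequality on $\Omega\setminus G'$, we bound the right
hand side by
\[
2\left\|\frac{\nabla w}{u}\right\|_{L^\infty(G)}
+\frac4\Lambda\,\nu(\Omega\setminus G')^{1-1/p}\,.
\]
This tends to $0$, a contradiction.
\end{proof}
\begin{thm}
\label{thm:dim}
The sequence $(M_N)_{N\geq2}$ has these properties:
\begin{itemize}
\item[$(a)$]
$M_{N+1}\leq M_N$;
\item[$(b)$]
$M_2\geq3/4$;
\item[$(c)$]
$\displaystyle\frac1e<\lim_{N\to\infty}M_N\leq\frac{\pi}{2e}$.
\end{itemize}
In particular, since $\pi/(2e)<0.58$, it is not constant.
\end{thm}
\begin{proof}
For $\Omega\subseteq\R^N$, the cylinder $\Omega\times(-L,L)$ has
inradius at most $R(\Omega)$, and its first eigenvalue tends to
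$\lambda_p(\Omega)$ as $L\to\infty$ (see~\cite[Lemma~2.4]{bbp2023}).
A pointwise limit of nondecreasing functions is nondecreasing, so $(a)$
holds.
\par
To prove $(b)$, by Proposition~\ref{prop:crit} it suffices to check
that
\begin{equation}
\label{eq:34}
R(\Omega)\,e^{D_p(\Omega)}>\frac34
\end{equation}
for every convex $\Omega\subseteq\R^2$ and every $p>1$.
In terms of $t=1/p$, the lower bound of Proposition~\ref{prop:small} is
$e^{t-1}/(1-t+t^2)$. Its logarithmic derivative is
$(1-t)(2-t)/(1-t+t^2)>0$. For $p\leq2$ the bound is therefore at least
$4/(3\sqrt e)>3/4$.
\par
For $p\geq2$, by Proposition~\ref{prop:dim} and~\eqref{eq:hp},
inequality~\eqref{eq:34} follows from the positivity of
\[
f(p)=\log(p-1)+\frac{\pi^2}{6p}-2\log\left(1+\frac p2\right)
+p\log\frac43\,.
\]
We have $f(2)=\pi^2/12-2\log(3/2)>0.822-0.811>0$ and
\[
f'(p)=\left(\frac{3}{(p-1)(p+2)}-\frac{\pi^2}{6p^2}\right)
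+\left(\log\frac43-\frac1{p+2}\right)\,.
\]
Both terms are positive for $p\geq2$, because $3p^2>2(p-1)(p+2)$,
$\pi^2/6<2$ and $\log(4/3)>1/4$. This proves $(b)$.
\par
Let $M_\infty=\lim_NM_N$. Propositions~\ref{prop:crit}
and~\ref{prop:unif} give $M_\infty\geq e^{\varepsilon_0-1}$.
For the upper bound we use a cylinder over a ball of high dimension,
where $p\,\lambda_p^{1/p}$ is almost independent of $p$
(compare~\cite[Theorem~2.6]{bbp2023}).
Fix $2\leq p<s$ and put
\[
n=N-1\,,\qquad k=\frac{\pi s}{2}\,,\qquad
B'=\left\{x'\in\R^n:\,\,|x'|<\frac nk\right\}\,,\qquad
\Omega_N=B'\times(-1,1)\,.
\]
Then $R(\Omega_N)\leq1$. The vector field $(kx'/n,0)$ has divergence
$k$ and length at most $1$ in $\Omega_N$. Integrating by parts, we get
$k\int|v|^p\,dx\leq p\int|v|^{p-1}|\nabla v|\,dx$ for
$v\in C^\infty_c(\Omega_N)$. By H\"older's inequality,
\begin{equation}
\label{eq:cyl1}
\lambda_p(\Omega_N)\geq\left(\frac kp\right)^p
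=\left(\frac\pi2\right)^p\left(\frac sp\right)^p\,.
\end{equation}
\par
Next, let $v(x)=w(x')\cos(\pi x_N/2)$ with $w\in W^{1,s}_0(B')$.
The convexity of $t\mapsto t^{s/2}$ gives
\[
|\nabla v|^s\leq\left(\frac\pi2\right)^s|w|^s\sin^2\frac{\pi x_N}{2}
+|\nabla w|^s\cos^2\frac{\pi x_N}{2}\,.
\]
Since $\cos(\pi x_N/2)\geq1-|x_N|$ for $|x_N|\leq1$, we obtain
\[
\lambda_s(\Omega_N)\leq\frac{s+1}{2}
\left(\left(\frac\pi2\right)^s+\lambda_s(B')\right)\,.
\]
To estimate $\lambda_s(B')$ for large $n$, take
$w=e^{\pi y/2}\chi(y)$, where $y=n/k-|x'|$ and
$\chi\in C^\infty_c(0,\infty)\setminus\{0\}$.
The radial weight is proportional to $(1-ky/n)^{n-1}$, which converges
to $e^{-s\pi y/2}$ uniformly on the support of $\chi$. Thus
\[
\limsup_{N\to\infty}\lambda_s(B')\leq
\frac{\int_0^\infty|\chi'+\frac\pi2\chi|^s\,dy}
{\int_0^\infty|\chi|^s\,dy}\,.
\]
If $\chi(y)$ is replaced by $\chi(y/L)$, the quotient tends to
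$(\pi/2)^s$ as $L\to\infty$. Therefore
\begin{equation}
\label{eq:cyl2}
\limsup_{N\to\infty}\lambda_s(\Omega_N)
\leq(s+1)\left(\frac\pi2\right)^s\,.
\end{equation}
Combining~\eqref{eq:test}, \eqref{eq:cyl1} and~\eqref{eq:cyl2}, we
arrive at
\[
M_\infty\leq\frac\pi2\,(s+1)^{\frac1{s-p}}
\left(\frac ps\right)^{\frac p{s-p}}\,.
\]
With $s=p+\sqrt p$, the right hand side tends to $\pi/(2e)$ as
$p\to\infty$, and $(c)$ is proved.
\end{proof}
\begin{rem}
The constants $3/4$ and $\pi/(2e)$ are not claimed to be optimal, and
the proof of Proposition~\ref{prop:unif} provides no explicit value of
$\varepsilon_0$.
\end{rem}

%--------------------------------------------------------------------

\section{Appendix}
\label{sect:app}
We prove here the two elementary lemmas used in
Sections~\ref{sect:counter} and~\ref{sect:large}.
\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $\sigma$ be the area of $\partial B_1$ and let $\mathrm{B}$ be
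Euler's Beta function. Since $p(\gamma-1)+N-1=\gamma-1$, polar
coordinates give
\[
\int|\nabla U_p|^p\,dx=\sigma\gamma^{p-1}\,,\qquad
\int U_p^q\,dx=\frac\sigma\gamma\,
\mathrm{B}\left(\frac N\gamma,q+1\right)\qquad\forall q>0\,.
\]
The first assertion now follows from~\eqref{eq:gamma}.
\par
The normalized first eigenfunction $u$ of $B_1$ is radial, by
uniqueness. H\"older's inequality along a radius gives
\[
u(x)^p\leq\frac{\lambda_p(B_1)}{\sigma}
\left(\int_{|x|}^1r^{\gamma-1}\,dr\right)^{p-1}
=\frac{\lambda_p(B_1)}{\sigma\gamma^{p-1}}\,U_p(x)^{p-1}\,.
\]
Integrating over $B_1$, we obtain the first inequality in
\[
\frac{\gamma^p}{\mathrm{B}(N/\gamma,p)}\leq\lambda_p(B_1)\leq Q_p
=\frac{\gamma^p}{\mathrm{B}(N/\gamma,p+1)}\,.
\]
Now $\gamma^p=e^{1-N}(1+O(1/p))$ and $N/\gamma=N+O(1/p)$.
Moreover, both $\mathrm{B}(a,p)$ and $\mathrm{B}(a,p+1)$ are equal to
$\Gamma(a)\,p^{-a}(1+O(1/p))$, uniformly for $N\leq a\leq2N$.
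Since $p^{N/\gamma}=p^N(1+O((\log p)/p))$, the second assertion
follows.
\end{proof}
\begin{proof}[Proof of Lemma~\ref{lem:morrey}]
After a rigid motion, $x=0$ and $\ell e_N\in\partial\Omega$ for some
$0<\ell\leq1$. Put $\kappa(t)=\min\{t,1-t\}$ and
\[
E=\left\{y\in\R^N:\,\,0<y_N<1\,,\,\,
|y'|<p^{-1/2}\kappa(y_N)\right\}\,,\qquad E_x=\ell E\,.
\]
Let $a$ be the measure of the ball of radius $p^{-1/2}$ in $\R^{N-1}$,
which is a dimensional constant times $p^{-\frac{N-1}{2}}$.
Then $E_x\subseteq B_1$, and the measure of $E_x$ is at most $a$.
\par
Since $p>N$, by density we may assume that $v\in C^\infty_c(\Omega)$.
The function $w(y)=v(\ell y)$ vanishes at $e_N$.
For $z\in\R^{N-1}$ with $|z|<p^{-1/2}$, the path
$t\mapsto(\kappa(t)z,t)$ joins $0$ to $e_N$ with speed at most
$(1+1/p)^{1/2}$. Integrating along it and averaging in $z$, we get
\[
|w(0)|\leq\frac{(1+1/p)^{1/2}}{a}
\int_E|\nabla w(y)|\,\kappa(y_N)^{1-N}\,dy\,.
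\]
On the other hand,
\[
\int_E\kappa(y_N)^{\frac{(1-N)p}{p-1}}\,dy
=a\int_0^1\kappa(t)^{\gamma-1}\,dt=\frac{2^{1-\gamma}a}{\gamma}\,.
\]
By H\"older's inequality and~\eqref{eq:gamma},
\[
|v(0)|^p\leq\frac{8^{N-1}\sqrt e}{a}\int_E|\nabla w|^p\,dy
=\frac{8^{N-1}\sqrt e}{a}\,\ell^{p-N}\int_{E_x}|\nabla v|^p\,dy\,.
\]
Since $\ell^{p-N}\leq1$, the proof is complete.
\end{proof}

%--------------------------------------------------------------------

\end{document}
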